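\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\grc}{\mathfrak{c}}
\newcommand{\grm}{\mathfrak{m}}
\newcommand{\grn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}

\begin{document}

\title[Burnside groups and non-identical Lie relators]
{The Lie Ring of a Free Burnside Group and Non-Identical Relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

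\begin{abstract}
Let $q=p^k\neq4$, where $p$ is prime and $k\geq2$.
We prove that the associated Lie ring of a non-cyclic free Burnside group of exponent $q$ is not relatively free.
This answers negatively a question of G.\,E.\ Wall (Kourovka Notebook, Problem 11.105).
We exhibit an explicit Lie relator of groups of exponent $q$, and use monomial matrices over the cyclotomic integers to show that it is not an identity.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Lie rings of free Burnside groups, and the question whether they can be defined by identities.
Recall that the \textsl{associated Lie ring} of a group $\Gam$ is $L(\Gam)=\bigoplus_{i\geq1}\gam_i(\Gam)/\gam_{i+1}(\Gam)$, where $\gam_i(\Gam)$ is the lower central series and the bracket is induced by the commutator.
Let $B(m,q)$ be the free group of (finite or infinite) rank $m$ in the variety of groups of exponent dividing $q$.
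Its associated Lie ring has a presentation
\[
L(m,q)=\Lam/J(m,q),
\]
where $\Lam$ is the free Lie ring of rank $m$.
The elements of the graded ideal $J(m,q)$ are the \textsl{Lie relators} of $B(m,q)$.

These relators are the link between the restricted Burnside problem and Lie theory.
The basic example is the $(p-1)$-Engel relator for prime exponent $p$, which goes back to Magnus \cite{Mag50} and underlies the work of Kostrikin \cite{Kos90}.
The multilinear relators were determined for all prime powers by Vaughan-Lee \cite{VL85} (see also \cite{Wal86}, \cite{VL93}), and the linearized Engel relator is an input to Zelmanov's solution of the problem (\cite{Zel90}, \cite{Zel91}).
All these relators are \textsl{identities} of $L(m,q)$: they remain zero when arbitrary elements are substituted for the generators.

An endomorphism of $\Lam$ which maps generators to linear combinations of generators comes from an endomorphism of the free group, and therefore preserves $J(m,q)$.
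This argument does not apply to other endomorphisms.
In Problem 11.105 of the Kourovka Notebook \cite{KM}, Wall asked whether the ideal of Lie relators of a relatively free group is nevertheless fully invariant, first for arbitrary varieties, and second for the Burnside varieties of prime-power exponent $q\geq4$.
A positive answer means that the Lie ring is free, on its natural generators, in some variety of Lie rings.
Groves \cite{Gro99} answered the first question negatively.
The question for Burnside groups has remained open; see the recent discussion by d'Elb\'ee and Traustason \cite[\S1.6]{dET26}.
We show that it, too, has a negative answer:

\begin{mainthm}
Let $q=p^k$, where $p$ is prime, $k\geq2$ and $q\neq4$, and let $m\geq2$.
Then neither $L(m,q)$ nor $L(m,q)/pL(m,q)$ is a relatively free Lie ring.
In particular, $J(m,q)$ is not fully invariant.
\end{mainthm}

The exception is needed, since $J(2,4)$ is fully invariant (Remark \ref{exponent 4}).
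We do not decide what happens for prime exponents, or for $q=4$ and $m\geq3$.

To describe the relator, write $[z,{}_iy]$ for the left-normed bracket $[z,y,\ldots,y]$ with $i$ copies of $y$, and set $n=q/p$, $e=q-n$ and $N=(k-1)e/p$.
We show that the Lie ring of every group of exponent $q$ satisfies
\begin{equation}
\label{relator}
[z,{}_Ny,{}_{q-1}x]=[z,{}_{N+e}y,{}_{n-1}x]
\end{equation}
whenever $x,y$ have degree $1$ and $z$ has sufficiently large degree (\S\ref{section on the relator}).
The reason is as follows.
On an abelian normal section of the group, the exponent law ties $(x-1)^{q-1}$ to $p(x-1)^{n-1}$.
On the image of $(y-1)^N$, it further turns multiplication by $p$ into a unit multiple of $(y-1)^e$.
The two resulting terms have the same degree, but only as long as $x$ and $y$ do.
In \S\S\ref{section on monomial matrices}--\ref{section on the affine group} we construct a finite group of exponent $q$ which shows that (\ref{relator}) fails when a suitable commutator is added to $y$.

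The ideal of the group ring which expresses the exponent law is the \textsl{cyclotomic ideal} of Bachmuth and Mochizuki \cite{BM66}.
This ideal, and its study by means of roots of unity, are standard tools for metabelian Burnside groups (\cite{BHM68}, \cite{DN81}), and Lemma \ref{cyclotomic lemma} below belongs to this circle of ideas.
The filtration which we put on our group is of the classical kind studied in \cite{Laz54}.

Earlier evidence on Wall's question came from machine computations.
Havas, Wall and Wamsley \cite{HWW74} showed that $L(2,5)$ is the free $4$-Engel Lie algebra of rank $2$ over $\dbF_5$.
O'Brien and Vaughan-Lee \cite{OV02} found that $L(2,7)$ has relators which do not follow from the multilinear ones, but such relators may still be identities.
The Main Theorem shows that, for the exponents it covers, no set of identities, multilinear or not, defines $L(m,q)$.
Its proof uses no machine computation.

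\section{Lie rings}
\label{section on Lie rings}
In a group we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
Iterated commutators and Lie brackets are left-normed.

An \textsl{$N$-series} of a group $G$ is a chain of subgroups $G=G_1\geq G_2\geq\cdots$ with $[G_i,G_j]\leq G_{i+j}$.
The commutator makes
\[
\gr G=\bigoplus_{i\geq1}\gr_iG, \qquad \gr_iG=G_i/G_{i+1},
\]
a graded Lie ring \cite{Laz54}.
A homomorphism $\Gam\to G$ maps $\gam_i(\Gam)$ into $G_i$, and so induces a homomorphism $L(\Gam)\to\gr G$ of graded Lie rings.

We denote the lower central series of a Lie ring $K$ by $K^j$, $j\geq1$.
The Lie ring $L=L(\Gam)$ is generated by its component $L_1$ of degree $1$, so $L^j=\bigoplus_{i\geq j}L_i$.

A Lie ring $K$ is \textsl{relatively free} if it has a generating set $Y$ such that every map $Y\to K$ extends to an endomorphism of $K$.
We then call $Y$ a \textsl{free generating set}.
The quotient of a relatively free Lie ring by a fully invariant ideal, such as $pK+K^j$, is again relatively free.

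\begin{lem}
\label{automorphism lemma}
Let $K$ be a nilpotent relatively free Lie ring with $pK=0$.
Let $Y$ be a subset of $K$ which maps bijectively onto an $\dbF_p$-basis of $K/K^2$, let $y\in Y$, and let $c\in K^2$.
Then $K$ has an automorphism which maps $y$ to $y+c$ and fixes the other elements of $Y$.
\end{lem}
\begin{proof}
An endomorphism of $K$ which induces the identity on $K/K^2$ does so on every $K^j/K^{j+1}$, and is therefore bijective.
Hence it suffices to show that $Y$ is a free generating set.

Let $Y'$ be a free generating set.
It also maps bijectively onto a basis of $K/K^2$, so there is an endomorphism $\alpha$ which maps $Y'$ bijectively onto $Y$.
Then $\alpha$ induces an automorphism of $K/K^2$, whose inverse is induced by some endomorphism $\beta$ of $K$.
By the first paragraph, $\alpha\beta$ and $\beta\alpha$ are bijective.
Thus $\alpha$ is an automorphism, and $Y=\alpha(Y')$ is a free generating set.
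\end{proof}

\section{The cyclotomic ideal}
\label{section on the cyclotomic ideal}
From now on we fix a prime power $q=p^k\neq4$ with $k\geq2$.
We set
\begin{gather*}
n=q/p, \qquad e=q-n, \qquad \nu=e/p=n-n/p, \qquad N=(k-1)\nu,\\
a=(p-1)N-1, \qquad w_0=1+a\nu.
\end{gather*}
Thus $e$ and $\nu$ are the values of Euler's function at $q$ and $n$, respectively.

\begin{lem}
\label{numerics}
\begin{enumerate}
\item[(a)]
The integer $\nu$ is even, and $2\nu\geq n$, $2e\geq q$, $e\geq n$.
\item[(b)]
One has $a\geq3$ and $a+N+e=ke-1$.
\item[(c)]
If $q=8$ or $q=9$, then $w_0=7$.
Otherwise $w_0\geq N+q$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
As $q\neq4$, the number $\nu=p^{k-2}(p-1)$ is even.
The inequalities follow from $p\geq2$.

\medskip

(b) \quad
We have $(p-1)(k-1)\geq2$ and $\nu\geq2$, so $a\geq3$.
Further, $a+N=pN-1=(k-1)e-1$.

\medskip

(c) \quad
For $q=8,9$ we have $\nu=2$ and $a=3$.
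In all other cases $\nu\geq4$, and we claim that $N((p-1)\nu-1)\geq(p+3)\nu$.
Indeed, if $p\geq3$, then $N\geq\nu$ and $(p-1)\nu-1\geq4p-5\geq p+3$.
If $p=2$, then $N\geq3\nu$ and $\nu-1\geq3$.
Consequently,
\[
w_0-N=1-\nu+N((p-1)\nu-1)>(p+2)\nu\geq\frac{p^2\nu}{p-1}=q.
\qedhere
\]
\end{proof}

Consider the polynomials
\[
\sig(t)=1+t+\cdots+t^{q-1}, \qquad \Phi(t)=1+t^n+\cdots+t^{(p-1)n}.
\]
Here $\Phi$ is the $q$-th cyclotomic polynomial.
Let $\grc$ be the ideal of $\dbZ[t]$ generated by all $\sig(t^j)$, $j\geq0$.
We recall that if $\omega$ is a primitive $p^i$-th root of unity, $i\geq1$, then $p$ and $(\omega-1)^{p^{i-1}(p-1)}$ generate the same ideal of $\dbZ[\omega]$.

\begin{lem}
\label{cyclotomic lemma}
One has $(t-1)^N\Phi(t)\in\grc$.
\end{lem}
\begin{proof}
The ideal $\grc$ contains $t^q-1=(t-1)\sig(t)$.
For $0\leq i\leq k$ let $\omega_i$ be a primitive $p^i$-th root of unity.
Evaluation at these roots embeds $\dbZ[t]/(t^q-1)$ in $\prod_{i=0}^k\dbZ[\omega_i]$.
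The image of $\sig(t^{p^j})$ has entry $q$ in the places $i\leq j$, and $0$ elsewhere.
Taking differences, and using that $\dbZ[t]$ maps onto each factor, we see that the image of $\grc$ contains $\prod_{i=0}^kq\dbZ[\omega_i]$.

It remains to check that $q$ divides $(\omega_i-1)^N\Phi(\omega_i)$ for every $i$.
For $i=k$ this element is zero.
For $i<k$ we have $\Phi(\omega_i)=p$, and $p$ divides $(\omega_i-1)^\nu$.
Since $N=(k-1)\nu$, the assertion follows.
\end{proof}

By an \textsl{abelian normal section} of a group $\Gam$ we mean an abelian quotient $A$ of one normal subgroup of $\Gam$ by another.
We write it additively, and view it as a right $\dbZ\Gam$-module under conjugation.
Thus $[v,g]=v(g-1)$ for $v\in A$ and $g\in\Gam$.

\begin{cor}
\label{annihilators}
Let $\Gam$ be a group of exponent dividing $q$, let $A$ be an abelian normal section of $\Gam$, and let $g\in\Gam$.
Then $\sig(g)$ and $(g-1)^N\Phi(g)$ annihilate $A$.
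\end{cor}
\begin{proof}
We may assume that $A$ is a subgroup of $\Gam$.
For $v\in A$ one has $1=(gv)^q=g^qv^{g^{q-1}}\cdots v^gv$, that is, $v\sig(g)=0$.
Apply this to all powers of $g$, and use Lemma \ref{cyclotomic lemma}.
\end{proof}

Since $\Phi(t)\equiv(t-1)^e\pmod p$ and $\Phi(1)=p$, we may write
\begin{equation}
\label{Phi}
\Phi(1+\eta)=\eta^e+pU(\eta), \qquad U\in\dbZ[\eta], \quad U(0)=1.
\end{equation}

\begin{lem}
\label{congruence}
In the commutative polynomial ring $\dbZ[\xi,\eta]$, let $\grn$ be the ideal generated by $\xi$ and $\eta$.
Modulo the ideal generated by $\Phi(1+\eta)$ and $\grn^q$ one has
\[
\sig(1+\xi)\equiv\xi^{q-1}-\eta^e\xi^{n-1}.
\]
\end{lem}
\begin{proof}
We compute in the quotient ring.
There $U(\eta)$ is invertible, and $p=-\eta^eU(\eta)^{-1}$.
As $2e\geq q$ and $e+n=q$, it follows that
\[
p^2=0, \qquad p\xi^n=0, \qquad p\xi^{n-1}=-\eta^e\xi^{n-1}.
\]
Now $\sig(1+\xi)=\sum_{j=1}^q\binom qj\xi^{j-1}$.
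For $1\leq j<q$, the coefficient $\binom qj=\frac qj\binom{q-1}{j-1}$ is divisible by $p$, and it is divisible by $p^2$ unless $n$ divides $j$.
So only the terms with $j=n$ and $j=q$ survive.
Finally, $\binom qn=p\binom{q-1}{n-1}$, and $\binom{q-1}{n-1}\equiv(-1)^{n-1}\equiv1\pmod p$.
\end{proof}

\section{The relator}
\label{section on the relator}
In this section $\Gam$ is an arbitrary group of exponent dividing $q$.
We abbreviate $\gam_i=\gam_i(\Gam)$ and $L=L(\Gam)$.
We use the same letter for a homogeneous element of $L$ and for a representative of it in $\Gam$.

\begin{prop}
\label{relator in large degree}
If $x,y\in L_1$ and $z\in L_w$ with $w\geq N+q$, then
\[
[z,{}_Ny,{}_{q-1}x]=[z,{}_{N+e}y,{}_{n-1}x].
\]
\end{prop}
\begin{proof}
The section $A=\gam_w/\gam_{w+N+q}$ is abelian.
Let $z'=z(y-1)^N\in A$, and consider the additive map
\[
\dbZ[\xi,\eta]\to A, \qquad \eta^i\xi^j\mapsto z'(y-1)^i(x-1)^j.
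\]
By Corollary \ref{annihilators}, $z'\Phi(y)=0$ and $A\sig(x)=0$.
Hence this map vanishes on all multiples of $\Phi(1+\eta)$ and on all multiples of $\sig(1+\xi)$.
It also vanishes on $\grn^q$, because $z'$ comes from $\gam_{w+N}$.
By Lemma \ref{congruence}, it vanishes on $\xi^{q-1}-\eta^e\xi^{n-1}$.
This is the required equality in the subgroup $L_{w+N+q-1}$ of $A$.
\end{proof}

For $q=8,9$ we will need this relation in slightly smaller degrees, where the above section need not be abelian.
The next lemma controls the resulting error.
For group elements $y,z$ let
\[
\eps(y,z)=\prod_{i=0}^{p-1}[z,{}_Ny]^{y^{in}}.
\]
Note that $(n,e,N)$ is $(4,4,4)$ for $q=8$, and is $(3,6,2)$ for $q=9$.

\begin{lem}
\label{error term}
Let $q\in\{8,9\}$, let $y\in\Gam$, and let $z\in\gam_w$ with $w\geq7$.
Then $\eps(y,z)\in(\gam_{w+8})^p\gam_{w+10}$.
\end{lem}
\begin{proof}
Suppose first that $y,z$ are the free generators of $B(2,q)$.
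The normal closure $R$ of $z$ is generated by the elements $z_i=[z,{}_iy]$, $i\geq0$.
Corollary \ref{annihilators}, applied to $R/[R,R]$, shows that $\eps(y,z)\in[R,R]$.
Hence
\begin{equation}
\label{expansion of eps}
\eps(y,z)=[z_1,z_0]^\alpha[z_2,z_0]^\beta r,
\end{equation}
where $\alpha,\beta\in\dbZ$, and $r$ lies in the subgroup generated by $\gam_3(R)$ and by the $[z_i,z_j]$ with $i+j\geq3$.

We claim that $p$ divides $\alpha$ and $\beta$.
Take the free associative $\dbF_p$-algebra on $Y,Z$ modulo all monomials which have length at least $5$ or contain $Z$ at least three times, and let $\grm$ be its augmentation ideal.
Since $q\geq5$, the group $1+\grm$ has exponent dividing $q$.
We evaluate (\ref{expansion of eps}) under the Magnus map $y\mapsto1+Y$, $z\mapsto1+Z$.
The element $r$ maps to $1$.
So does $\eps(y,z)$: for $q=8$ already $z_4$ maps to $1$, and for $q=9$ both $z_2$ and $y^3$ map into $1+\grm^3$, which is an elementary abelian $3$-group.
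Now $[z_1,z_0]$ and $[z_2,z_0]$ map into the elementary abelian $p$-group $1+\grm^3$, with leading terms $[Z,Y,Z]$ and $[Z,Y,Y,Z]$, respectively.
These terms have different degrees.
They are nonzero, since they contain the monomials $YZ^2$ and $Y^2Z^2$ with coefficient $\pm1$.
This proves the claim.

The equality (\ref{expansion of eps}) specializes to any two elements of $\Gam$.
When $z\in\gam_w$ and $w\geq7$, both $[z_1,z_0]$ and $[z_2,z_0]$ lie in $\gam_{2w+1}\leq\gam_{w+8}$, and $r$ lies in $\gam_{2w+3}\leq\gam_{w+10}$.
\end{proof}

\begin{thm}
\label{relator mod p}
For all $x,y\in L_1$ and all $z\in L^{w_0}$ one has
\[
[z,{}_Ny,{}_{q-1}x]\equiv[z,{}_{N+e}y,{}_{n-1}x]\pmod{pL}.
\]
\end{thm}
\begin{proof}
By additivity we may assume that $z\in L_w$ with $w\geq w_0$.
In view of Proposition \ref{relator in large degree} and Lemma \ref{numerics}(c), we may further assume that $q\in\{8,9\}$ and $w\geq7$.
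In both cases $N+e=8$.
Set $D=N+q-1=7+n$.

The section $A=\gam_{w+N}/\gam_{w+D+1}$ is abelian, because $w\geq q-N$.
For $j\geq N$ let $A_j$ be the image of $\gam_{w+j}$ in $A$.
Thus $A_j=0$ for $j>D$.
Write $\xi$ and $\eta$ for the operators $x-1$ and $y-1$ on $A$, and let $z'\in A$ be the image of $[z,{}_Ny]$.
We have to show that
\[
z'\xi^{q-1}-z'\eta^e\xi^{n-1}\in pA_D.
\]

The operator $U(\eta)$ is invertible on $A$.
By Lemma \ref{error term}, $z'\Phi(y)$ lies in the submodule $pA_8+A_{10}$.
Hence (\ref{Phi}) gives
\begin{equation}
\label{pz}
pz'=-v+pv_1+v_2,
\end{equation}
where $v=z'\eta^eU(\eta)^{-1}\in A_8$, $v_1\in A_8$ and $v_2\in A_{10}$.
In particular, $pz'\in A_8$, and therefore $pv\in A_{8+e}=0$.

Reducing the binomial coefficients modulo $q$, we find that $\sig(x)$ acts on $A$ as $\xi^{q-1}+pQ$, where
\[
Q=\begin{cases}
2\xi+3\xi^3+2\xi^5,&\text{if } q=8,\\
\xi^2+\xi^5,&\text{if } q=9.
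\end{cases}
\]
Since $A\sig(x)=0$, we obtain from (\ref{pz}) that
\[
z'\xi^{q-1}=-pz'Q=vQ-pv_1Q-v_2Q.
\]
We examine the three terms.
First, $Q\equiv\xi^{n-1}$ modulo $p$ and $\xi^n$.
As $pv=0$ and $v\equiv z'\eta^e\pmod{A_9}$, it follows that $vQ=z'\eta^e\xi^{n-1}$.
Second, $pv_1Q=-v_1\xi^{q-1}\in A_{7+q}=0$.
Third, $v_2Q=2v_2\xi\in2A_{11}$ when $q=8$, and $v_2Q=0$ when $q=9$.
In both cases $v_2Q\in pA_D$, as required.
\end{proof}

\section{Monomial matrices}
\label{section on monomial matrices}
Let $\zeta$ be a primitive $q$-th root of unity, and set $\calO=\dbZ[\zeta]$ and $\pi=\zeta-1$.
Then $p\calO=\pi^e\calO$ and $q\calO=\pi^{ke}\calO$.
Consider the commutative ring
\[
M=\calO[u]/(u^n-\zeta^n).
\]
It is a free $\calO$-module on $1,u,\ldots,u^{n-1}$.
Operators act on $M$ from the right, and we write $u$ also for the operator of multiplication by $u$.
For a function $s\colon\dbZ\to\calO$ of period $n$, let $\diag(s)$ be the $\calO$-linear operator $u^i\mapsto s(i)u^i$.
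Let $S$ be the shift, $(Ss)(i)=s(i+1)$, and let $\Delta=S-1$.
Then
\begin{equation}
\label{conjugation}
u^{-1}\diag(s)u=\diag(S^{-1}s).
\end{equation}

Let $\delta$ be the characteristic function of $n\dbZ$, and set
\[
\lambda=(S^{n/p}-1)\delta, \qquad d=\diag(\zeta^\lambda).
\]
So $d$ has one diagonal entry $\zeta$ and one diagonal entry $\zeta^{-1}$, and its other diagonal entries are $1$.
Modulo $p$ we have $S^{n/p}-1\equiv\Delta^{n/p}$ and $\Delta^{n-1}\equiv1+S+\cdots+S^{n-1}$.
Since $\nu+n/p=n$, this gives
\begin{equation}
\label{differences}
\Delta^{\nu-1}\lambda\equiv1, \qquad \Delta^\nu\lambda\equiv0\pmod p.
\end{equation}

Let $H$ be the group generated by $u$ and $d$.
It consists of monomial matrices whose nonzero entries are $q$-th roots of unity.
We form the finite affine group
\[
G=H\ltimes(M/qM).
\]

\begin{prop}
\label{exponent}
The exponent of $G$ divides $q$.
\end{prop}
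\begin{proof}
For $h\in H$ and $v\in M/qM$, the element $(hv)^q$ is the product of $h^q$ and $v\sig(h)$.
So it suffices to show that $h^q=1$ and $M\sig(h)\subseteq qM$.

By (\ref{conjugation}), $h=u^j\diag(\zeta^s)$, where $s$ is an integral linear combination of shifts of $\lambda$.
If $n$ divides $j$, then $h$ is diagonal, and its entries are $q$-th roots of unity.
The value of $\sig$ at such a root is $0$ or $q$, and we are done.

Otherwise, let $r$ be the order of $j$ in $\dbZ/n$, so $p\leq r\leq n$.
The function $\lambda$ sums to zero over each coset of the subgroup of order $p$ of $\dbZ/n$.
Hence $s$ sums to zero over each coset of the subgroup generated by $j$.
By (\ref{conjugation}) again, $h^r=u^{jr}$.
As $jr/n$ is an integer prime to $p$, this operator is multiplication by a primitive $p$-th root of unity.
Since $p$ divides $q/r$, we conclude that $h^q=1$ and
\[
\sig(h)=(1+h+\cdots+h^{r-1})(1+h^r+\cdots+h^{q-r})=0.
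\qedhere
\]
\end{proof}

Next we filter $M$.
Set $\theta=u-1$, so that $1,\theta,\ldots,\theta^{n-1}$ is another $\calO$-basis of $M$.
We give $\theta$ the weight $1$ and $\pi$ the weight $\nu$.
That is, for $j\geq0$ we let $M_j$ be the $\calO$-span of the elements
\[
\pi^i\theta^b, \qquad i\geq0, \quad 0\leq b<n, \quad \nu i+b\geq j.
\]

\begin{lem}
\label{filtration of M}
\begin{enumerate}
\item[(a)]
One has $\theta^n\in M_{n+1}$, and $M_iM_j\subseteq M_{i+j}$ for all $i,j$.
\item[(b)]
One has $M_j(h-1)\subseteq M_{j+1}$ for all $h\in H$ and all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
Modulo $pM$ we have $\theta^n\equiv u^n-1=\zeta^n-1\equiv\pi^n$.
Since $e\geq n$ and $\nu\geq2$, it follows that $\theta^n\in\pi^nM\subseteq M_{\nu n}\subseteq M_{n+1}$.
Therefore $\theta M_j\subseteq M_{j+1}$.
Clearly $\pi M_j\subseteq M_{j+\nu}$, and the second assertion follows.

\medskip

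(b) \quad
As $H$ is finite, it suffices to consider $h=u$ and $h=d$.
The first case is contained in (a).
For the second we must show that $\theta^b(d-1)\in M_{b+1}$ for $0\leq b<n$.

By Newton's formula, $\lambda(j)=\sum_i(\Delta^i\lambda)(0)\binom ji$ for $j\geq0$.
On polynomials in $u$, the operator $u^j\mapsto\binom jiu^j$ equals $\frac{u^i}{i!}\frac{\partial^i}{\partial u^i}$.
Hence
\[
\theta^b\diag(\lambda)=\sum_{i=0}^b(\Delta^i\lambda)(0)\binom biu^i\theta^{b-i}.
\]
By (\ref{differences}), the terms with $i\geq\nu$ are divisible by $p$, and hence by $\pi$.
Since $\zeta^\lambda\equiv1+\pi\lambda\pmod{\pi^2}$, we obtain
\[
\theta^b(d-1)\in\pi^2M+\sum_{0\leq i\leq\min(b,\nu-1)}\pi\theta^{b-i}M.
\]
The right-hand side is contained in $M_{b+1}$, because $2\nu\geq n\geq b+1$ and $\nu+b-i\geq b+1$.
\end{proof}

\section{The Lie ring of the affine group}
\label{section on the affine group}
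For $j\geq1$ let
\[
H_j=\{h\in H\mid M_i(h-1)\subseteq M_{i+j}\text{ for all }i\}, \qquad G_j=H_j\ltimes\overline M_{j-1},
\]
where $\overline M_i$ is the image of $M_i$ in $M/qM$.
These are normal subgroups of $H$ and $G$, respectively, and $G_1=G$ by Lemma \ref{filtration of M}(b).
The identity
\[
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)
\]
shows that $[H_i,H_j]\leq H_{i+j}$.
Also, $[\overline M_{i-1},H_j]\leq\overline M_{i+j-1}$.
Thus $(G_j)$ is an $N$-series of $G$.

We have $pM_i\subseteq M_{i+1}$.
Moreover, for $h\in H_j$ the operator $h^p-1$ is the sum of $(h-1)^p$ and a multiple of $p(h-1)$ by a polynomial in $h$, so $h^p\in H_{j+1}$.
Consequently,
\begin{equation}
\label{characteristic p}
p\gr G=0.
\end{equation}

For $i,b\geq0$ let
\[
v_{i,b}\in\gr_{\nu i+b+1}G
\]
be the class of $\pi^i\theta^b\in\overline M_{\nu i+b}$.
These elements commute with each other.

\begin{lem}
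\label{nonvanishing}
If $b\geq n$, then $v_{i,b}=0$.
If $b<n$ and $i<ke$, then $v_{i,b}\neq0$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{filtration of M}(a).
In the second case, the $\theta^b$-coordinate of every element of $M_{\nu i+b+1}+qM$ lies in $\pi^{i+1}\calO+\pi^{ke}\calO=\pi^{i+1}\calO$.
Hence $\pi^i\theta^b$ is not such an element.
\end{proof}

Now let $m\geq2$, and let $x,y$ be two of the free generators of $B(m,q)$.
By Proposition \ref{exponent}, there is a homomorphism $B(m,q)\to G$ which maps $x$ to the product of $u\in H$ and the translation by $1\in M/qM$, maps $y$ to $d$, and maps the other generators to the identity.
Let
\[
\rho\colon L(m,q)\to\gr G
\]
be the induced homomorphism.
In $L(m,q)$ we consider the elements
\begin{equation}
\label{c and z}
c=-[y,{}_{\nu-1}x], \qquad z_*=[x,{}_ac],
\end{equation}
of degrees $\nu\geq2$ and $w_0$, respectively.

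\begin{prop}
\label{brackets}
For all $i,b\geq0$ one has:
\begin{enumerate}
\item[(a)]
$[v_{i,b},\rho(x)]=v_{i,b+1}$;
\item[(b)]
$[v_{i,0},\rho(y)]=0$;
\item[(c)]
$[v_{i,0},\rho(c)]=v_{i+1,0}$;
\item[(d)]
$\rho(z_*)=v_{a,0}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bar u$ be the class of $u$ in $\gr_1G$.
Then $\rho(x)=\bar u+v_{0,0}$, and (a) is immediate.

For $j\geq0$ let $d_j=[d,{}_ju]\in H_{j+1}$, and let $\bar d_j$ be its class in $\gr_{j+1}G$.
By (\ref{conjugation}),
\[
d_j=\diag(\zeta^{\lambda_j}), \qquad \lambda_j=(S^{-1}-1)^j\lambda=(-S^{-1})^j\Delta^j\lambda.
\]
Therefore $[v_{i,0},\bar d_j]$ is the class in $\overline M_{\nu i+j+1}/\overline M_{\nu i+j+2}$ of
\begin{equation}
\label{action on constants}
\pi^i(\zeta^{\lambda_j(0)}-1)\equiv\lambda_j(0)\pi^{i+1}\pmod{\pi^{i+2}\calO}.
\end{equation}
This element lies in $M_{\nu i+\nu}$.
Hence
\begin{equation}
\label{vanishing brackets}
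[v_{i,0},\bar d_j]=0 \qquad\text{for } 0\leq j\leq\nu-2.
\end{equation}
The case $j=0$ is (b).

By (\ref{vanishing brackets}) and induction, $\rho([y,{}_jx])=\bar d_j$ for $0\leq j\leq\nu-1$.
In particular, $\rho(c)=-\bar d_{\nu-1}$.
Since $\nu$ is even, (\ref{differences}) gives $\lambda_{\nu-1}(0)\equiv-1\pmod p$, so (c) follows from (\ref{action on constants}).

Finally, $\rho([x,c])=[\bar u+v_{0,0},-\bar d_{\nu-1}]=\bar d_\nu+v_{1,0}$.
As diagonal matrices commute, $[\bar d_\nu,\rho(c)]=0$.
By (c) we get $\rho([x,{}_jc])=v_{j,0}$ for every $j\geq2$, which proves (d).
\end{proof}

\begin{cor}
\label{evaluation}
Let $y'=y+c$ or $y'=c$.
Then
\[
\rho([z_*,{}_Ny',{}_{q-1}x])=0, \qquad
\rho([z_*,{}_{N+e}y',{}_{n-1}x])=v_{ke-1,n-1}\neq0.
\]
\end{cor}
\begin{proof}
By Proposition \ref{brackets}, $\rho([z_*,{}_jy',{}_bx])=v_{a+j,b}$ for all $j,b\geq0$.
We have $q-1\geq n$, and $a+N+e=ke-1$ by Lemma \ref{numerics}(b).
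Now apply Lemma \ref{nonvanishing}.
\end{proof}

\begin{exam}
Let $q=9$.
Then $c=[x,y]$ and $z_*=[x,c,c,c]$.
By Theorem \ref{relator mod p}, the Lie ring $L=L(2,9)$ satisfies
\[
[z_*,y,y,{}_8x]\equiv[z_*,{}_8y,x,x]\pmod{3L},
\]
where both sides have degree $17$.
If we replace the displayed occurrences of $y$ by $c$, then the two sides get the degrees $19$ and $25$.
By Corollary \ref{evaluation}, the right-hand side is then nonzero modulo $3L$.
The group which detects this consists of affine transformations of $(\dbZ[\zeta]/9)^3$.
\end{exam}

\section{Wall's problem}
\label{section on Walls problem}
We can now prove the Main Theorem.

\begin{thm}
\label{main theorem}
Let $q=p^k\neq4$ with $k\geq2$, let $m\geq2$, and let $L=L(m,q)$.
Then neither $L$ nor $L/pL$ is relatively free, and $J(m,q)$ is not a fully invariant ideal of $\Lam$.
\end{thm}
\begin{proof}
Let $s=\nu(ke-1)+n$ be the degree of $v_{ke-1,n-1}$, and let
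\[
K=L/(pL+L^{s+1}).
\]
If one of the assertions fails, then the nilpotent Lie ring $K$ is relatively free.
Suppose that this is the case.

The free generators of $B(m,q)$ give a basis of $K/K^2$.
Let $x,y$ be two of them, and let $c,z_*$ be as in (\ref{c and z}).
Since $c\in K^2$, Lemma \ref{automorphism lemma} yields an automorphism $\varphi$ of $K$ with $\varphi(x)=x$ and $\varphi(y)=y+c$.
It maps $K^{w_0}$ onto itself, so $z=\varphi^{-1}(z_*)$ lies in $K^{w_0}$.
By Theorem \ref{relator mod p},
\[
[z,{}_Ny,{}_{q-1}x]=[z,{}_{N+e}y,{}_{n-1}x]
\]
in $K$.
Applying $\varphi$ we obtain
\begin{equation}
\label{false relation}
[z_*,{}_N(y+c),{}_{q-1}x]=[z_*,{}_{N+e}(y+c),{}_{n-1}x].
\end{equation}

On the other hand, by (\ref{characteristic p}), the map $\rho$ induces a homomorphism from $K$ to the quotient of $\gr G$ by $\bigoplus_{j>s}\gr_jG$.
By Corollary \ref{evaluation}, this homomorphism sends the left-hand side of (\ref{false relation}) to zero, and its right-hand side to a nonzero element of degree $s$.
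This is a contradiction.
\end{proof}

\begin{cor}
Let $m\geq2$, and let $E$ be a positive integer which is divisible by $8$ or by the square of an odd prime.
Then $L(m,E)$ is not relatively free.
\end{cor}
\begin{proof}
There is a prime $p$ such that the $p$-part $q=p^k$ of $E$ satisfies $k\geq2$ and $q\neq4$.
Each lower central quotient $B(m,E)/\gam_j(B(m,E))$ is the direct product of its Sylow subgroups, and its Sylow $p$-subgroup is the corresponding quotient of $B(m,q)$.
Hence $L(m,E)/pL(m,E)\cong L(m,q)/pL(m,q)$, and Theorem \ref{main theorem} applies.
\end{proof}

\begin{rem}
\label{exponent 4}
For $q=4$ one has $\nu=1$, so $c$ is no longer a commutator.
In fact, $J(2,4)$ is fully invariant.
Indeed, it is well known that $B(2,4)$ has order $2^{12}$ and class $5$, and that its first four lower central factors are $(\dbZ/4)^2$, $\dbZ/2$, $(\dbZ/2)^2$, $(\dbZ/2)^3$ (see \cite{VL93}).
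The corresponding components $\Lam_i$ of $\Lam$ have ranks $2,1,2,3$.
Hence
\[
J(2,4)=4\Lam+2\Lam^2+J_5+\Lam^6, \qquad J_5=J(2,4)\cap\Lam_5.
\]
The ideals $4\Lam$, $2\Lam^2$ and $\Lam^6$ are fully invariant.
Modulo $\Lam^6$, an endomorphism of $\Lam$ acts on $\Lam_5$ through its linear part, and linear substitutions preserve $J(2,4)$.

Thus, among the prime powers $q$ which are not primes, $L(2,q)$ is relatively free if and only if $q=4$.
\end{rem}

\end{document}
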